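# Optimal auctions against bidder collusion: two prices suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of an object to privately informed bidders who can bribe one another, coordinate their participation and bids, and reallocate the object. Each bidder can veto collusion. For independent valuations we determine the highest revenue that any auction can guarantee. It is enough to sell to the cartel as a whole through a lottery over two prices, and with symmetric regular bidders the optimum has an explicit formula. With symmetric bidders and increasing virtual costs, the seller keeps at least $1/(\pi^2/4-2\ln 2)\approx 0.925$ of what the best second-price auction earns without collusion. This constant is sharp. Without symmetry or regularity she keeps at least one eighth of Myerson's revenue.

## 1 Introduction

A seller who runs a second-price auction has little defence against bidders who can pay each other to stay away. This is known for cartels run by a mediator (Graham and Marshall, 1987; Mailath and Zemsky, 1991). Eső and Schummer (2004) show that bribery also arises when an informed bidder must make the offer himself. Lu, Lu and Riis (2021) (hereafter LLR) let that bidder both offer and request a bribe. They find a robust equilibrium in which collusion always succeeds and the seller receives only her reserve price.

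What should the seller do instead, and how much revenue must she give up? McAfee and McMillan (1992) treat an efficient cartel as one buyer, against whom the seller adjusts her reserve price. But cartel members have private information, and the seller's rules determine what each of them can get by refusing to collude. Pavlov (2008) and Che and Kim (2009) use this to show that the revenue of Myerson (1981) can sometimes be preserved. For the remaining cases, Pavlov finds the best mechanism with a linear and symmetric menu, and observes that other mechanisms may do better. To our knowledge, neither the unrestricted optimum nor a sharp bound on the loss has been obtained.

We solve this problem for a cartel that contains all bidders, forms before they enter the auction, and can make binding agreements on bids, transfers and reallocation. No bargaining protocol is fixed. The seller evaluates an auction by its lowest revenue over all incentive compatible agreements that leave every type of every bidder at least as well off as noncooperative play.

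Our first result is that two prices suffice, for any number of bidders and without symmetry or regularity. Revenue is limited both by what the bidders are individually willing to pay and by the price at which the cartel is willing to buy. A lottery over two prices balances these limits, and no other mechanism does better. With symmetric regular bidders, the solution can be read off two functions of one variable. In an example, the second price recovers almost all the revenue that a linear menu loses.

Our second result measures the cost of collusion. Suppose that bidders are symmetric with increasing virtual costs, as they are when the distribution function is log-concave. Relative to the best second-price auction without collusion, the seller then loses at most about 7.5 percent. We find the exact worst case for every number $n$ of bidders, and the loss is below $0.36/n$. For asymmetric and irregular distributions she keeps at least one eighth of Myerson's revenue, whereas a posted price may earn only about $1/n$ of it.

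We also consider a seller who does not know which bidders collude. With symmetric regular bidders, one auction is immune to every coalition and earns at least $n/(n+1)$ of Myerson's revenue.

After a review of related work, Section 2 sets out the model. Section 3 derives the optimal auction and Section 4 bounds its revenue. Section 5 treats unknown cartel membership and the limits of the model, and Section 6 concludes. Proofs are in the appendices.

### Related literature

Our participation constraint is the one used in the literature that follows Laffont and Martimort (1997). Che and Kim (2006) show that collusion can be made harmless when it takes place after the agents have agreed to participate. The closest papers are Pavlov (2008) and Che and Kim (2009), where bidders also collude on participation. We take two ideas from them. The seller can charge the cartel a total price while dictating how it is shared, and the veto of high types can keep the cartel buying when it would prefer not to. Our contributions are the upper bound over all mechanisms, the matching two-price auctions, and the revenue bounds.

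Dequiedt (2007) studies, with two types, a cartel that can commit to punishments. Che, Condorelli and Kim (2018) study optimal auctions against cartels that cannot make transfers. Rachmilevitch (2013) and Balzer (2019), like Eső and Schummer and LLR, take the auction format as given and study an informed bidder's proposal.

We use Myerson's ironing, the balanced transfers of d'Aspremont and Gérard-Varet (1979), and the description of interim efficiency by welfare weights (see Ledyard and Palfrey, 2007).

## 2 The model

A seller (she) has one object, which is worth zero to her. There are $n\ge2$ risk-neutral bidders. Their valuations $v_i$ are independent, with distributions $F_i$ on $[\underline v_i,\bar v_i]\subset[0,\infty)$. Each density $f_i$ is positive and continuously differentiable on this interval. The virtual value and the virtual cost are
$$\psi_i=v_i-\frac{1-F_i}{f_i},\qquad \varphi_i=v_i+\frac{F_i}{f_i}.$$
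The distributions are *regular* if all these functions are strictly increasing. Log-concave densities are regular. We assume regularity only where we say so.

An *auction* is any mechanism with bounded payments, together with a Bayesian equilibrium of it. It may be random, asymmetric or dynamic. Each bidder can stay out, in which case he receives and pays nothing. The equilibrium interim payoffs $U_i^0(v_i)$ are therefore nonnegative.

Before the auction, the bidders may conclude an *agreement*. This is a Bayesian incentive compatible side mechanism. For each profile of reports it specifies possibly random actions in the auction, balanced transfers, and who finally gets the object, if anyone. Let $x_i(v)$ be the probability that bidder $i$ finally gets the object and $t_i(v)$ his expected net payment. Write
$$|x|=\sum_i x_i,\qquad q_i(v_i)=E[x_i\mid v_i],\qquad U_i(v_i)=E[v_ix_i-t_i\mid v_i].$$
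The seller's revenue is $E\sum_i t_i$. An allocation rule $x$ is *monotone* if each $q_i$ is nondecreasing.

Each random joint action gives the cartel a probability of obtaining the object and an expected total payment. To ensure that optima exist, we treat limits of such pairs as available too. Let $C(y)$ be the lowest payment for which the cartel obtains the object with probability at least $y$. This *cost function* is continuous, convex and nondecreasing on an interval $[0,\bar y]\subset[0,1]$, and $C(0)\le0$. Every agreement satisfies $\sum_it_i\ge C(|x|)$. Conversely, every incentive compatible pair $(x,t)$ satisfying this with equality is the outcome of an agreement.

An agreement is *acceptable* if $U_i(v_i)\ge U_i^0(v_i)$ for all $i$ and $v_i$. Noncooperative play is itself acceptable. So is the LLR equilibrium in the second-price auction: the opponent can always reject, and the initiator's payoff starts at $\underline v_1$ and has slope at least $F_2(v_1)$.

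The *guarantee* of an auction is the infimum of its revenue over acceptable agreements. Let $R^*$ be the supremum of the guarantee over all auctions, and let $R_M$ be Myerson's optimal revenue without collusion.

An auction is *collusion-proof* if every acceptable agreement has $U=U^0$. Incentive compatibility gives $U_i'=q_i$ almost everywhere, so revenue equals $\sum_iE[v_iU_i'-U_i]$ and is determined by the payoffs. A collusion-proof auction therefore guarantees its equilibrium revenue.

## 3 An optimal auction

A profile of *weights* $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ consists of a distribution function on each type interval. It defines the *scores*
$$w_i(v_i)=\Lambda_i(v_i)\psi_i(v_i)+(1-\Lambda_i(v_i))\varphi_i(v_i).$$
For an allocation rule $x$, let $A(x)=E\sum_i\psi_ix_i$. If $x$ is monotone, this is the revenue it raises when the lowest types earn zero, and it is nonnegative.

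**Fact 1.** (a) For every incentive compatible $(x,t)$, the rule $x$ is monotone and
$$\int U_i\,d\Lambda_i=E[w_ix_i-t_i].\tag{1}$$
In particular, revenue equals $A(x)-\sum_iU_i(\underline v_i)$.

(b) Let $x$ be monotone, let $T(v)$ be bounded, and let $\sum_iu_i=A(x)-ET$. There are bounded payments with $\sum_it_i(v)=T(v)$ for all $v$ such that $(x,t)$ is incentive compatible and $U_i(\underline v_i)=u_i$.

For a bounded measurable function $g_i$ of $v_i$, let $\bar g_i$ be its ironed version. This is the slope, at $F_i(v_i)$, of the convex hull of $z\mapsto\int_0^zg_i(F_i^{-1}(u))\,du$. The *ironing intervals* are the maximal open intervals of types on which the hull lies strictly below this function.

**Fact 2.** Let $C$ be continuous, convex and nondecreasing on $[0,\bar y]$, with right derivative $c$. Over monotone rules with $|x|\le\bar y$,
$$\max_x E\Big[\sum_ig_ix_i-C(|x|)\Big]=-C(0)+\int_0^{\bar y}E\big(\max_i\bar g_i-c(s)\big)^+ds.\tag{2}$$
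Every maximizer has $q_i$ constant on each ironing interval, and maximizes $\sum_i\bar g_ix_i-C(|x|)$ at almost every $v$.

A *$\Lambda$-sale* is a price $p\ge0$ together with a rule $x$ that maximizes $E\sum_i(w_i-p)x_i$ among monotone rules. By Fact 2, the object goes to a bidder with the highest ironed score if that score exceeds $p$, and is unsold if that score is below $p$. The cartel's expected bill is $B(p,x)=p\,E|x|$. Define
$$V(\Lambda)=\max\ \min\Big\{\sum_{k=1}^2\alpha_kA(x^k),\ \sum_{k=1}^2\alpha_kB(p_k,x^k)\Big\},\tag{3}$$
where the maximum is over two $\Lambda$-sales $(p_k,x^k)$ and probabilities $\alpha_1+\alpha_2=1$.

**Fact 3.** (a) Suppose $\Lambda^m\to\Lambda$ weakly, $p^m\to p$, and $(p^m,x^m)$ is a $\Lambda^m$-sale. Then along a subsequence $A(x^m)\to A(x)$ and $E|x^m|\to E|x|$, for some $\Lambda$-sale $(p,x)$.

(b) The maximum in (3) exists, and lotteries over more than two sales do not increase it. Moreover,
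$$V(\Lambda)=\min_{\lambda\in[0,1]}\ \max_{\Lambda\text{-sales}}\ \big[\lambda A(x)+(1-\lambda)B(p,x)\big].\tag{4}$$

We now turn a lottery over two $\Lambda$-sales into a *two-price auction*. Let $A$ and $B$ be the two sums in (3). If anyone stays out, nothing is sold or paid. Otherwise the bidders report their valuations, the object is allocated by $\alpha_1x^1+\alpha_2x^2$, and the total payment is
$$T(v)=\alpha_1p_1|x^1(v)|+\alpha_2p_2|x^2(v)|-(B-A)^+.$$
This payment is divided as in Fact 1(b), with $u_i=(A-B)^+/n$. Participating and reporting truthfully is an equilibrium, and its revenue is $\min\{A,B\}$.

Call $\Lambda$ *admissible* if each $w_i$ is strictly increasing on every open interval that does not meet the support of $\Lambda_i$. Weights with full support are always admissible. Under regularity all weights are admissible.

**Lemma 1.** *If $\Lambda$ is admissible, every two-price auction built from $\Lambda$-sales is collusion-proof.*

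*Proof.* See Appendix B.

Our main result is that the seller needs no other auctions.

**Proposition 1.** *For any $n$ and any distributions,*
$$R^*=\sup\{V(\Lambda):\Lambda\text{ admissible}\}.$$
*Thus collusion-proof two-price auctions approach $R^*$. If the distributions are regular, one of them attains it. Moreover, in every auction, every acceptable agreement that is interim Pareto efficient among agreements yields revenue at most $R^*$.*

*Proof.* See Appendix C.

The last statement shows that the result does not depend on the seller's pessimism. Her optimal revenue is also $R^*$ if a third party chooses the acceptable agreement that maximizes the bidders' total expected payoff.

With symmetric bidders the weights can be eliminated. Let $\nu=F^{-1}$ and regard $\psi$ and $\varphi$ as functions of the quantile $z$, so that $\psi=\nu-(1-z)\nu'$ and $\varphi=\nu+z\nu'$. Define
$$A(z)=\int_z^1\psi(u)\,d(u^n),\qquad B(z)=\varphi(z)(1-z^n).$$
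Here $A(z)$ is the noncooperative revenue of the second-price auction with reserve price $\nu(z)$. The *sale with cutoff $z$* gives the object to the highest bidder if his quantile is at least $z$, and charges the cartel $\varphi(z)$.

**Proposition 2.** *If the bidders are symmetric and regular, then*
$$R^*=\min_{\lambda\in[0,1]}\ \max_{z\in[0,1]}\ \big[\lambda A(z)+(1-\lambda)B(z)\big].$$
*This revenue is attained by a collusion-proof auction that randomizes between two cutoffs.*

*Proof.* See Appendix D.

The cartel pays $\varphi(z)$ even when its highest valuation is only $\nu(z)$. It does so because the information rent of the highest type is the integral of the winning probabilities of lower types. Cancelling the purchases of marginal types would cost the highest types more than the cartel saves.

If $z_0$ maximizes $A$, then $R^*=R_M$ exactly when $B(z_0)\ge A(z_0)$. This is the kind of environment identified by Pavlov and by Che and Kim. Otherwise the seller must withhold the object more often, and it may be much cheaper to do so through an occasional very high price.

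**Example 1.** Let $n=2$ and $\nu(z)=9+1/(1+\delta-z)$, with $0<\delta<1/22$. Then
$$\psi(z)=9+\frac{\delta}{(1+\delta-z)^2},\qquad\varphi(z)=9+\frac{1+\delta}{(1+\delta-z)^2}.$$
The distribution is regular. The revenue $R_M=A(0)$ is below $11$ and tends to $11$ as $\delta\to0$.

For $z\ge1/3$ we have $A(z)\le9(1-z^2)+2\le10$. For $z\le1/3$ we have
$$B(z)\le9(1-z^2)+\frac{1+z}{1-z}\le10+3z-9z^2\le10.25.$$
So no single cutoff guarantees more than $10.25$. By Appendix D, neither does any auction with an affine cost function.

On the other hand, $B(1-\delta)\ge1/(2\delta)$. Use the cutoff $1-\delta$ with probability $22\delta$ and the cutoff $0$ otherwise. The expected bill is at least $11$, so $R^*\ge(1-22\delta)R_M$, which tends to $11$.

## 4 The expected revenue of the seller

We first compare $R^*$ with $R_S=\max_zA(z)$, the revenue of the best second-price auction when symmetric bidders do not collude. Let
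$$\gamma_n=\sum_{k=0}^\infty\frac{n-1}{(k+1)(kn+1)(kn+n-1)}.$$

**Proposition 3.** *Suppose the bidders are symmetric and $\varphi$ is strictly increasing.*

*(i) Some collusion-proof auction earns at least $R_S/\gamma_n$. For every $n$, the infimum of $R^*/R_S$ is exactly $1/\gamma_n$, even among log-concave distribution functions. Moreover,*
$$\gamma_n\le\gamma_2=\frac{\pi^2}{4}-2\ln2\approx1.081,\qquad\gamma_n\le1+\frac{2-\pi^2/6}{n}.$$

*(ii) If the distribution is regular, so that $R_S=R_M$, then also $R^*\ge\big(1-e^{-\sqrt{n/2}}\big)R_M$.*

*Proof.* See Appendix E.

A seller who only posts a price to an efficient cartel has no comparable bound. Take the regular distribution $\nu(z)=(1+\delta-z)^{-1/2}$, and let $\delta\to0$ and then $n\to\infty$. The share of $R_M$ earned by the best posted price tends to
$$\max_{y>0}\frac{1-e^{-y}}{\Gamma(3/2)\sqrt y}\approx0.72.$$

The contrast is greater for general distributions. Suppose bidder $i$'s valuation is near $H^i$ with probability $H^{-i}$ and near zero otherwise, with $H$ large. Then $R_M$ is about $n$, while a posted price earns about $1$ (see Alaei et al., 2019). An optimal auction avoids this collapse.

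**Proposition 4.** *For any $n$ and any distributions, $R^*\ge R_M/8$.*

*Proof.* See Appendix F.

We do not claim that this constant is sharp.

## 5 Discussion

### 5.1 Unknown cartel membership

With three or more bidders, a smaller coalition may profit at the expense of outsiders. Define an agreement of a coalition as before, with transfers and reallocation confined to its members and with outsiders playing their equilibrium strategies. The auction is *immune* to the coalition if no agreement acceptable to its members changes the seller's revenue or any bidder's interim payoff.

Suppose the bidders are symmetric, and consider the following auction. It is cancelled if anyone stays out. Otherwise the bidders report quantiles. If the highest report is $z$, the bidder who made it receives the object with probability $z$, with ties broken by index. Whether or not he receives it, he pays $z\nu(z)-h$ to the seller, and he pays each other bidder
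$$b(z)=\frac hn-\frac{1}{(n-1)z^n}\int_0^zu^{n+1}\nu'(u)\,du.$$
Here $b(0)=h/n$, and the constant $h$ is chosen so that $\int_0^1b(z)\,d(z^{n-1})=0$.

The allocation is that of an auction with a reserve price drawn from $F$, as in Dhangwatnotai, Roughgarden and Yan (2015). The payments resemble the knockout auction of McAfee and McMillan, with the seller prescribing the bribes.

**Proposition 5.** *If the bidders are symmetric and regular, truthful participation is an equilibrium of this auction. The auction is immune to every coalition, and its revenue is at least $\frac n{n+1}R_M$.*

*Proof.* See Appendix G.

### 5.2 Beliefs and reallocation

By the revelation principle, every equilibrium of every bargaining protocol induces an agreement, whatever is signalled along the way. In a collusion-proof auction, any such equilibrium that changes revenue must therefore leave some types worse off than they would be without collusion.

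Those types can block it if they can refuse to negotiate before anything is disclosed, and if refusal leaves beliefs and equilibrium play unchanged. This is the usual assumption of passive beliefs. It has real content here, because our auctions are Bayesian incentive compatible and only interim individually rational. We do not determine the optimal revenue against a cartel that can commit to threats, or exploit information revealed by a refusal (see Celik and Peters, 2011).

If the cartel cannot reallocate the object, it has fewer agreements, so all our guarantees remain valid. The upper bounds need not remain valid, because the seller can then charge different prices for delivery to different bidders.

## 6 Conclusion

Bribes can remove all competition from a second-price auction, but they cost a seller who redesigns the auction much less. Against an all-inclusive cartel whose members can veto collusion, she needs only a lottery over two prices and a rule for sharing the bill. With symmetric regular bidders she loses at most about 7.5 percent of Myerson's revenue, and the loss vanishes uniformly as the number of bidders grows.

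## Appendix

### A Proofs of the Facts

**Proof of Fact 1.** By Myerson (1981), incentive compatibility is equivalent to monotonicity together with $U_i(v_i)=U_i(\underline v_i)+\int_{\underline v_i}^{v_i}q_i$. It implies $Et_i=E[\psi_iq_i]-U_i(\underline v_i)$. Fubini's theorem gives
$$\int U_i\,d\Lambda_i=U_i(\underline v_i)+\int(1-\Lambda_i)q_i\,dv_i.$$
Since $w_i=\psi_i+(1-\Lambda_i)/f_i$, part (a) follows.

For (b), let $\tau_i(v_i)=v_iq_i(v_i)-\int_{\underline v_i}^{v_i}q_i-u_i$ and $d_i(v_i)=\tau_i(v_i)-E[T\mid v_i]/n$. Then $\sum_iEd_i=0$. The payments
$$t_i(v)=\frac{T(v)}n+d_i(v_i)-\frac1{n-1}\sum_{j\ne i}\big(d_j(v_j)-Ed_j\big)$$
sum to $T(v)$ and have interim expectations $\tau_i$. ∎

**Proof of Fact 2.** Myerson's ironing argument shows that $E[g_iq_i]\le E[\bar g_iq_i]$ for nondecreasing $q_i$, with equality exactly when $q_i$ is constant on each ironing interval. With $G=\max_i\bar g_i$, we also have, pointwise,
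$$\sum_i\bar g_ix_i-C(|x|)\le-C(0)+\int_0^{|x|}(G-c(s))\,ds\le-C(0)+\int_0^{\bar y}(G-c(s))^+ds.$$
Give the object to the lowest-indexed bidder attaining $G$, with probability equal to the length of $\{s:c(s)<G\}$. This rule is monotone. It depends on $v_i$ only through $\bar g_i$, which is constant on ironing intervals. So it attains every bound above, and any other maximizer must do so too. ∎

**Proof of Fact 3.** We identify rules that agree almost everywhere. The monotone rules then form a convex, weak\* compact subset of $L^\infty$, on which $A(x)$ and $E|x|$ are continuous.

In (a), the distribution functions converge almost everywhere, so the scores converge in $L^1$. The objectives defining a sale therefore converge uniformly over rules, and any weak\* limit point of $x^m$ is optimal for $(\Lambda,p)$.

For (b), nothing is sold at prices above $\max_i\sup\varphi_i$. By (a), the set of pairs $(A,B)$ generated by $\Lambda$-sales is thus compact, and lotteries generate its convex hull. The smaller coordinate is maximized at a boundary point of this hull. That point lies on a supporting line, so it is a mixture of at most two points of the set. The minimax theorem gives (4). ∎

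### B Proof of Lemma 1

Order the prices so that $p_1\le p_2$, and let $h=(B-A)^+$. Let $C_0$ satisfy $C_0(0)=0$ and have slope $p_1$ on $[0,\alpha_1]$ and slope $p_2$ on $[\alpha_1,1]$. Any action profile that yields the object with probability $y$ costs at least $C_0(y)-h$. Since $C_0$ is convex and nondecreasing, every agreement has $\sum_it_i\ge C_0(|x|)-h$. By (1) and (2),
$$\sum_i\int U_i\,d\Lambda_i\le E\Big[\sum_iw_ix_i-C_0(|x|)\Big]+h\le\sum_k\alpha_kE\big(\max_i\bar w_i-p_k\big)^++h.$$
Truthful play attains the right side, because each $(p_k,x^k)$ is a $\Lambda$-sale. Hence every acceptable agreement attains it.

Fix an acceptable agreement and let $\Delta_i=U_i-U_i^0\ge0$. Then $\Delta_i=0$ on the support of $\Lambda_i$. Also, both the agreement's rule and the truthful rule are maximizers in Fact 2 for $w$ and $C_0$. We show that $\Delta_i'=q_i-q_i^0$ vanishes almost everywhere, by considering three sets of types.

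*The support of $\Lambda_i$.* Here $\Delta_i$ is at its minimum, so its derivative is zero at every interior type at which it exists.

*The ironing intervals.* Each contains a point of the support. Otherwise admissibility would make the integrated score strictly convex on the interval, and it could not lie above its chord. By Fact 2, $\Delta_i$ is affine on the interval. It is nonnegative and vanishes at an interior point, so it vanishes throughout.

*The remaining types.* Here $\bar w_i=w_i$ almost everywhere, and $w_i$ is strictly increasing on each of the countably many gaps in the support. For almost every such type, $\bar w_i(v_i)$ is therefore neither a price nor an atom of the distribution of another bidder's ironed score. Pointwise maximization then determines $x_i$ almost surely, so $q_i=q_i^0$.

Thus the Lipschitz function $\Delta_i$ is constant. It vanishes on the support, so $U_i=U_i^0$. ∎

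### C Proof of Proposition 1

Let $\bar V$ be the supremum in the statement. Lemma 1 gives $R^*\ge\bar V$. For the converse, fix any auction, with cost function $C$ and right derivative $c$.

**Claim.** *For every agreement with payoffs $\hat U\ge0$, there is an agreement with payoffs at least $\hat U$ and revenue at most $\bar V$.*

Taking $\hat U=U^0$ gives $R^*\le\bar V$. If the given agreement is interim efficient, the new one has the same payoffs and hence the same revenue. This gives the last statement of the proposition. We prove the claim in three steps.

*Step 1: limits of agreements.* Take a sequence of agreements with payoffs bounded below. Their revenues are bounded, so by Fact 1(a) their payoffs are bounded. Along a subsequence, the rules converge weak\* to a monotone rule $x$, the revenues converge to some $R$, and the lowest types' payoffs converge to numbers $u_i$ with $\sum_iu_i=A(x)-R$. The payoffs converge pointwise to $u_i+\int_{\underline v_i}^{v_i}q_i$.

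The functional $EC(|x|)$ is convex and continuous in $L^2$, so it is weakly lower semicontinuous. Hence $EC(|x|)\le R$. Apply Fact 1(b) with $T=C(|x|)$, sharing the saving equally. This gives an agreement whose payoffs are at least the limit payoffs and whose revenue is at most $R$.

*Step 2: supporting weights.* For $\varepsilon>0$, maximize $\sum_iEU_i$ over agreements subject to $U\ge\hat U-\varepsilon$. A solution exists by Step 1. Let its rule be $x^\varepsilon$ and its revenue $R^\varepsilon$.

The payoff profiles of agreements form a convex set of continuous functions, and $\hat U$ satisfies the constraints strictly. By the Lagrange multiplier theorem under Slater's condition (Luenberger, 1969, Section 8.3), there are finite nonnegative measures $\mu_i$ such that the solution maximizes $\sum_i\int U_i\,d(F_i+\mu_i)$ over all agreements.

Lump-sum transfers between bidders are unrestricted, so the measures $F_i+\mu_i$ have equal mass. Normalizing them gives weights $\Lambda$ with full support, which are admissible. By Fact 1, $R^\varepsilon=EC(|x^\varepsilon|)$, and $x^\varepsilon$ attains the maximum in (2) for $g=w$.

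*Step 3: from a cost function to prices.* Fix $\lambda\in[0,1]$ and let $m(\lambda)\ge0$ be the inner maximum in (4). For $\eta\in[0,1)$ define
$$J_s(\eta)=\max_{x\text{ monotone}}\Big\{E\sum_i(w_i-c(s))x_i+\eta\big[\lambda A(x)+(1-\lambda)c(s)E|x|\big]\Big\}.$$
Put $g_i=w_i+\eta\lambda\psi_i$ and $\kappa=1-\eta(1-\lambda)>0$. Fact 2, applied to a linear cost, gives $J_s(\eta)=E(\max_i\bar g_i-\kappa c(s))^+$. Applied to the cost $\kappa C$, it gives
$$E\Big[\sum_iw_ix_i^\varepsilon-C(|x^\varepsilon|)\Big]+\eta\big[\lambda A(x^\varepsilon)+(1-\lambda)R^\varepsilon\big]\le-\kappa C(0)+\int_0^{\bar y}J_s(\eta)\,ds,$$
with equality at $\eta=0$. Subtracting that equality and using $C(0)\le0$, we obtain
$$\lambda A(x^\varepsilon)+(1-\lambda)R^\varepsilon\le\int_0^{\bar y}\frac{J_s(\eta)-J_s(0)}\eta\,ds.\tag{5}$$

The integrand is at most $\lambda A(x)+(1-\lambda)c(s)E|x|$, evaluated at a maximizer for $J_s(\eta)$. This is bounded by a constant plus $c(s)$, which is integrable. As $\eta\downarrow0$, every limit point of these maximizers is a $\Lambda$-sale at price $c(s)$. By the reverse Fatou lemma, the left side of (5) is at most $\bar y\,m(\lambda)\le m(\lambda)$.

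This holds for every $\lambda$, so (4) gives $\min\{A(x^\varepsilon),R^\varepsilon\}\le V(\Lambda)$. By Fact 1(a), $A(x^\varepsilon)\ge R^\varepsilon-n\varepsilon$. Hence $R^\varepsilon\le\bar V+n\varepsilon$. Letting $\varepsilon\to0$ and applying Step 1 proves the claim.

*Attainment.* Take weights $\Lambda^m$ with $V(\Lambda^m)\to\bar V$, and corresponding optimal lotteries with bounded prices. Pass to a subsequence along which the weights, prices and probabilities converge. By Fact 3(a), the limit weights satisfy $V(\Lambda)\ge\bar V$. Under regularity they are admissible, and Lemma 1 applies. ∎

### D Proof of Proposition 2

We first make two observations that require only that $\varphi$ is strictly increasing.

(a) Let $\Lambda^{\rm top}$ put all weight on the highest types. Its scores equal $\varphi$, so it is admissible. The sale with cutoff $z$ is a $\Lambda^{\rm top}$-sale, and it generates the pair $(A(z),B(z))$.

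(b) For any weights, $w_i\le\varphi$. On an ironing interval with left endpoint $a$, the ironed score is at most $w_i(a+)\le\varphi(a)$. Thus $\bar w_i\le\varphi$ almost everywhere. Consider a $\Lambda$-sale with $E|x|=1-z^n>0$. The highest virtual cost must be at least $p$ with probability at least $1-z^n$. Hence $p\le\varphi(z)$ and $B(p,x)\le B(z)$. The last inequality also holds when $E|x|=0$.

Now suppose $\psi$ is also increasing. Among rules with $E|x|=1-z^n$, the cutoff rule maximizes $A(x)$. So every $\Lambda$-sale is dominated in both coordinates by a cutoff sale, and $\Lambda^{\rm top}$ maximizes $V$. The result follows from Proposition 1, Lemma 1 and (4). ∎

For Example 1, suppose $C$ is affine. Then Step 3 of Appendix C involves only one price. The $\Lambda$-sales at one price form a convex set, so the minimax theorem yields a single sale. The guarantee is therefore at most $\max_z\min\{A(z),B(z)\}$.

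### E Proof of Proposition 3

*The lower bound.* Let $Z_1\ge Z_2$ be the two highest of $n$ independent uniform quantiles. Revenue equivalence gives
$$A(z)=E\big[\nu(\max\{z,Z_2\})\mathbf 1_{Z_1\ge z}\big].$$
In particular, $A(z)\ge\nu(z)(1-z^n)\ge\psi(z)(1-z^n)$. Differentiation then shows that
$$A(z)/(1-z^n)\ \text{ is nondecreasing on }[0,1).\tag{6}$$

Let $z_0<1$ maximize $A$. Let $\xi$ be an independent uniform variable on $[0,1]$, and put $\zeta=\max\{z_0,\xi Z_2\}$. Since $\varphi=(z\nu)'$, we have $\nu(y)=E\varphi(\xi y)$. Since $\varphi$ is increasing and $\xi\max\{z_0,Z_2\}\le\zeta$,
$$R_S\le E\big[\varphi(\zeta)\mathbf 1_{Z_1\ge z_0}\big].\tag{7}$$

Let $g(z)=1/(1-z^n)$, and define a measure on cutoffs by
$$\mu(D)=E\big[g(\zeta)\mathbf 1_{\zeta\in D}\mathbf 1_{Z_1\ge z_0}\big].$$
Inequality (7) says that $\int B\,d\mu\ge R_S$. By (6),
$$\int A\,d\mu\ge A(z_0)g(z_0)\Pr(Z_1\ge z_0)=R_S.$$
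Because $\zeta>z_0$ implies $Z_1\ge z_0$, the total mass of $\mu$ is
$$1+E\big(g(\xi Z_2)-g(z_0)\big)^+\le Eg(\xi Z_2)=\sum_{k\ge0}E[\xi^{kn}]\,E[Z_2^{kn}]=\gamma_n.$$
The last equality uses $E[Z_2^m]=n(n-1)/((m+n-1)(m+n))$.

Normalizing $\mu$ gives a lottery over cutoffs under which both $A$ and $B$ have expectation at least $R_S/\gamma_n$. Observation (a) of Appendix D, Fact 3(b) and Lemma 1 give the required auction.

*Sharpness.* For $\delta\in(0,1)$, take
$$\nu(z)=\frac{(1-\delta)z}2+\sum_{k\ge0}\frac{\delta^kz^{kn}}{kn+1},\qquad\text{so that}\qquad\varphi(z)=(1-\delta)z+\frac1{1-\delta z^n}.$$
The density is positive and smooth. Also $F/f=z\nu'(z)$ is increasing, so $F$ is log-concave. We have $B(z)\le2-\delta$ for every $z$. Observation (b) of Appendix D and Proposition 1 give $R^*\le2-\delta$. On the other hand, $R_S\ge E\nu(Z_2)$, which tends to $\gamma_n$ as $\delta\uparrow1$.

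*The constants.* The $k$th term of $\gamma_n$ is
$$\frac1{(k+1)\big(1+k(k+1)n^2/(n-1)\big)}.$$
Since $n^2/(n-1)\ge\max\{4,n\}$, we obtain $\gamma_n\le\gamma_2$ and
$$\gamma_n-1\le\frac1n\sum_{k\ge1}\frac1{k(k+1)^2}=\frac{2-\pi^2/6}n.$$
Finally,
$$\gamma_2=\sum_{k\ge0}\Big(\frac2{(2k+1)^2}-\frac2{2k+1}+\frac2{2k+2}\Big)=\frac{\pi^2}4-2\ln2.$$

*Part (ii).* Let $z_1=1-1/\sqrt{2n}$ and $z=\max\{z_0,z_1\}$. Since $\psi$ is increasing and $\int_z^1\psi=(1-z)\nu(z)$,
$$A(z)\le\psi(z)(1-z^n)+n\int_z^1(\psi(u)-\psi(z))\,du=\psi(z)(1-z^n)+n(1-z)^2\nu'(z).$$
Now $z_1^n\le e^{-\sqrt{n/2}}<1/2$, so $n(1-z_1)^2=1/2<1-z_1^n$. The ratio $(1-z^n)/(1-z)^2$ is increasing, so $n(1-z)^2\le1-z^n$ as well. Since $\varphi=\psi+\nu'$, it follows that $A(z)\le B(z)$. The cutoff $z$ therefore guarantees $A(z)$, which by (6) is at least $(1-z_1^n)R_M$. ∎

### F Proof of Proposition 4

For $p\ge0$, define
$$D_i(p)=\max_t\,(p-t)F_i(t),\qquad S_i(p)=\max_t\,(t-p)(1-F_i(t)),$$
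where $t$ ranges over $[\underline v_i,\bar v_i]$. Let $a_i(p)$ and $b_i(p)$ be the respective smallest maximizers. Put
$$K(p)=p\Big(1-\prod_iF_i(a_i(p))\Big),\qquad L(p)=\max_{x\text{ monotone}}E\sum_i(\psi_i-p)x_i.$$
The function $L$ is continuous. It is the optimal profit, without collusion, of a seller whose cost is $p$.

*Step 1: $R^*\ge\frac12\min\{K(p),L(p)\}$ for every $p>0$.* Suppress the argument $p$ and let $\theta_i=p+S_i-D_i$. Then
$$\theta_i-a_i=S_i-(a_i-p)(1-F_i(a_i))\ge0,\qquad b_i-\theta_i=D_i-(p-b_i)F_i(b_i)\ge0.$$
Let $\Lambda_i$ be the point mass at $\theta_i$. (Scores of this form also appear in Loertscher and Wasser, 2019.) Then
$$\int_t^{\bar v_i}(w_i-p)\,dF_i=\max\big\{(t-p)(1-F_i(t)),\ \theta_i-p+(p-t)F_i(t)\big\}.$$
Both expressions have maximum $S_i$, so both $a_i$ and $b_i$ maximize this integral. Hence $\bar w_i\ge p$ above $a_i$, and $\bar w_i\le p$ below $b_i$.

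A $\Lambda$-sale at a price $p'<p$ must sell whenever some $v_i>a_i$. Its bill is at least $(p'/p)K(p)$.

A $\Lambda$-sale at a price $p''>p$ sells only to types above $b_i$, where $w_i=\psi_i$. Therefore
$$A(x)\ge E\sum_i(w_i-p'')x_i\ge L(p''),$$
where the second inequality uses the optimality of $x$ and $w_i\ge\psi_i$.

The weights $(1-\varepsilon)\Lambda_i+\varepsilon F_i$ are admissible. For these weights, take a sale at each of the two prices, with equal probabilities. Both $A$ and $B$ are nonnegative for every sale. Letting $\varepsilon\to0$ and using Fact 3(a), we get
$$R^*\ge\tfrac12\min\{(p'/p)K(p),\,L(p'')\}.$$
Now let $p'$ and $p''$ tend to $p$.

*Step 2: the choice of price.* Let $\rho=R_M/4$ and $p^*=\inf\{p:K(p)>\rho\}\in[\rho,\infty]$. For $p\in(\rho,p^*)$,
$$F_i(a_i(p))\ge\prod_jF_j(a_j(p))\ge1-\rho/p.$$
The envelope theorem and $D_i(0)=0$ give
$$D_i(p)=\int_0^pF_i(a_i(u))\,du\ge p-\rho-\rho\ln(p/\rho)>0.$$
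Since $D_i(p)\le p-a_i(p)$, we obtain $a_i(p)\le\rho+\rho\ln(p/\rho)$. So the highest valuation $v_{\max}$ exceeds $\rho+\rho\ln(p/\rho)$ with probability at most $\rho/p$. It follows that
$$\Pr(v_{\max}>t)\le\max\{e^{1-t/\rho},\ \rho/p^*\}\qquad\text{for all }t\ge\rho.$$
If $p^*=\infty$, this gives $R_M\le Ev_{\max}\le2\rho$, a contradiction. So $p^*$ is finite, and integration gives $E\min\{v_{\max},p^*\}\le3\rho$.

Take a deterministic dominant-strategy version of Myerson's auction, and let $P\le v_{\max}$ be the price paid in it. Raise every bidder's threshold to at least $p^*$. A seller with cost $p^*$ then earns $E(P-p^*)^+$. Hence
$$L(p^*)\ge EP-E\min\{P,p^*\}\ge4\rho-3\rho=\rho.$$
Apply Step 1 along prices that tend to $p^*$ and satisfy $K(p)>\rho$. This gives $R^*\ge\rho/2=R_M/8$. ∎

### G Proof of Proposition 5

Let $g(z)=z^2\nu'(z)$. Then $g'=z\varphi'\ge0$, and
$$b(z)=\frac hn-\frac1{n-1}\int_0^1u^{n-1}g(zu)\,du.$$
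So $b$ is nonincreasing and $h\ge0$. Differentiating $z^nb(z)$ gives
$$nb+zb'=h-\frac{z^2\nu'}{n-1}.\tag{8}$$

Consider $k\in\{1,\dots,n\}$ participating bidders whose highest report is $z$, while the others report truthfully. They obtain the object with probability $z^{n-k+1}$. Their expected total payment is
$$T_k(z)=z^{n-k}\big[z\nu(z)-h+(n-k)b(z)\big]-k\int_z^1b(u)\,d(u^{n-k}).$$
Using (8),
$$T_k'(z)=(n-k+1)z^{n-k}w^k(z),\qquad w^k=(1-\lambda_k)\nu+\lambda_k\varphi,\qquad\lambda_k=\frac{k-1}{(n-1)(n-k+1)}.$$
Here $\lambda_k\in[0,1]$, so $w^k$ is nonnegative and strictly increasing.

The choice of $h$ gives $T_1(0)=0$. For $1<k<n$, the monotonicity of $b$ gives $\int b\,d(u^{n-k})\ge\int b\,d(u^{n-1})=0$, so $T_k(0)\le0$. Also $T_n(0)=-h\le0$. Staying out is therefore never cheaper than reporting zero. The curve $(z^{n-k+1},T_k(z))$ is thus the coalition's cost function. It is strictly convex, with slope $w^k(z)$.

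For $k=1$ the slope is $\nu(z)$, so participating and reporting truthfully is a best response.

For $k\ge2$, give each member the weights $(1-\lambda_k)F+\lambda_k\delta_{\bar v}$, where $\delta_{\bar v}$ is the point mass at the highest type. The resulting score is $w^k$. By (1), the sum of the members' weighted payoffs is $E\sum_i(w^kx_i-t_i)$, where the sum is over members. At almost every type profile, the integrand is maximized only if all members participate, their highest report is their true highest quantile, and the member with that quantile gets the object whenever the coalition does.

Truthful play attains this maximum, so every acceptable agreement does too. Such an agreement leaves the highest report and the final allocation unchanged. The seller's revenue and the outsiders' payoffs are therefore unchanged. Each member's payoff changes by a nonnegative constant, and these constants sum to zero. This proves immunity.

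Finally, the lowest types earn zero, so revenue is $n\int_0^1\psi(z)z^n\,dz$. This is $n/(n+1)$ times the revenue of the second-price auction with $n+1$ bidders and no reserve price. Bulow and Klemperer (1996) show that, for independent and identically distributed nonnegative valuations with increasing $\psi$, the latter revenue is at least the optimal revenue $R_M$ with $n$ bidders. ∎
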